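# A finite-tree proof of the transform theorem for infinite-server queues with Hawkes input

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koops, Saxena, Boxma and Mandjes characterized the number of customers in a Hawkes-fed infinite-server queue by a fixed-point equation, whose solution is unique and attracts every starting function. We obtain their whole theorem from one identity. The $n$-th iterate is the expectation of a product over the family tree, and the starting function enters only through generation $n$. That generation is eventually empty, so no estimate on the fixed-point map is needed. Their differential equation for the Markovian queue follows by one differentiation. The same identity shows that their moment hypothesis can be dropped unless all service times are zero.

## 1. Introduction

The main theorem of [1] is Theorem 4.1, which treats a general excitation function $h$, random marks $B$ and general service times. Under the hypothesis $\mathbb E B\int_0^\infty h<\infty$, it states that:

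1. the generating function of the queue length is an explicit functional of a function $\eta$;
2. $\eta$ is the unique fixed point of a map $\phi$;
3. $\phi$ preserves generating functions;
4. the iterates of $\phi$ converge to $\eta$ from every starting generating function.

The other distributional theorem of [1], Theorem 3.1, gives the joint transform of queue length and intensity in the Markovian case. We prove both theorems in full. We do not revisit the moment formulas and asymptotics in [1].

### Previous proofs

The cluster representation and its functional equation are due to Hawkes and Oakes [2]. The proof of Theorem 4.1 in [1] derives the equation, introduces an auxiliary operator on distribution functions, and iterates a Lipschitz estimate for real $z$. It then invokes Lévy's continuity theorem and a further theorem to pass to complex $z$. The iterated estimate fails for some unbounded $h$ allowed by the statement; see Remark 2. Multivariate and sojourn-dependent extensions appear in [3, 4]. In particular, [3] treats the joint transform with the intensity, under a stability condition.

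The shortest uniqueness proof I know in this literature is that of Gao, Zhou and Zhu [5, Theorem 1], for the arrival process without departures. It uses a complex Lipschitz estimate and Gronwall's inequality, and assumes that $h$ is locally bounded. The standard way to remove that assumption is a contraction in an exponentially weighted norm, as in [6] for related Volterra equations. That route still requires the Lipschitz estimate, as well as separate arguments for the equation itself and for assertion 3.

Theorem 3.1 is proved in [1] by a forward equation, two transforms and the method of characteristics. Related formulas are obtained from the Markov generator in [7, 8, 9].

### What is new

The proof in Section 3 replaces these separate arguments by the single identity (5).

| Task | Earlier proofs | Here |
|---|---|---|
| Transform formula and fixed-point equation | Decomposition into subclusters | Let $n\to\infty$ in (5) |
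| Preservation of generating functions | Auxiliary operator | Read off from (5) |
| Uniqueness and convergence | Lipschitz estimate, then induction, Gronwall or contraction | An empty product equals 1 |
| Complex arguments | Continuation theorem or complex estimates | No separate step |
| Markovian case | PDE or generator | One differentiation |

The only quantitative step is a first-moment count showing that the tree is finite. Section 5, which is not needed for the two theorems, proves a strengthening that I believe is new: for $|z|<1$, uniqueness and convergence need no moment assumption on $B$, provided service times are not identically zero.

The underlying principle is classical, and the contribution here is its application. Iterating a generating functional corresponds to passing through generations [10]. A recursion on a finite tree forgets its boundary values [11, Lemma 14]. Truncated Hawkes clusters are used in [12, 13, 14], and the link between explosion and non-uniqueness is developed in [15, 16]. None of these results is assumed below.

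## 2. Model and statements

Fix $t>0$, a background rate $\lambda>0$, and a Borel function $h:[0,\infty)\to[0,\infty)$ with $\int_0^t h<\infty$. Let the mark $B<\infty$ and the service time $J$ be independent nonnegative random variables. Put $\beta(y)=\mathbb E e^{-yB}$ for $\operatorname{Re}y\ge0$.

We use the cluster definition of the Hawkes process [1, Definition 2.3]. A customer $x$ who arrives at time $t-u_x$ is said to have **age** $u_x\in[0,t]$. Starting from a finite generation $G_0$, we build generations $G_1,G_2,\dots$ as follows. Independently of the other members of $G_n$ and of earlier choices, each $x\in G_n$

- receives a copy $(B_x,J_x)$ of $(B,J)$, and then
- has children whose ages form a Poisson process on $[0,u_x]$ with intensity $v\mapsto B_xh(u_x-v)$.

These children form $G_{n+1}$. Each generation is almost surely finite. We use two choices of $G_0$.

- Under $\mathbb P_u$, it is one customer of age $u$. This gives a **cluster**.
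- Under $\mathbb P$, its ages form a Poisson process of rate $\lambda$ on $[0,t]$. This gives the **queue**, started empty.

Customer $x$ is present at time $t$ if $J_x>u_x$. The number present is called $S(u)$ under $\mathbb P_u$ and $N(t)$ under $\mathbb P$. The arrival intensity is the total rate of the Poisson streams started so far:
$$\Lambda(t)=\lambda+\sum_xB_xh(u_x).$$

The non-explosion condition, implicit in the definitions of [1], is

> **(F)** For every $u\in[0,t]$, the cluster is finite $\mathbb P_u$-almost surely.

Under (F) the population is also finite under $\mathbb P$, being a finite union of clusters.

Fix complex numbers $z,s$ with $|z|\le1$ and $\operatorname{Re}s\ge0$. With $0^0=1$, put
$$w_x=z^{\mathbf 1\{J_x>u_x\}}e^{-sB_xh(u_x)},\qquad W=\prod_xw_x,\qquad \eta(u)=\mathbb E_uW.$$
Let $D$ be the set of Borel functions $f:[0,t]\to\mathbb C$ with $|f|\le1$. For $f\in D$ define
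$$\phi f(u)=a(u)\,\beta\Big(sh(u)+\int_0^uh(u-v)\big(1-f(v)\big)\,dv\Big),\qquad a(u)=1+(z-1)\mathbb P(J>u).$$
Let $\mathscr G$ be the class of functions $f(u,z)$ that are Borel in $u$ and are possibly defective probability generating functions in $z$.

**Theorem 1.** *Assume (F). Then:*

*(i)* $\displaystyle \mathbb E\big[z^{N(t)}e^{-s\Lambda(t)}\big]=\exp\Big(-\lambda s-\lambda\int_0^t(1-\eta(u))\,du\Big)$.

*(ii) $\eta$ is the unique fixed point of $\phi$ in $D$.*

*(iii) For $s=0$, we have $\eta\in\mathscr G$, and $\phi^nf\in\mathscr G$ for all $f\in\mathscr G$ and all $n$.*

*(iv) For all $f\in D$ and $u\in[0,t]$,*
$$|\phi^nf(u)-\eta(u)|\le2\,\mathbb P_u(G_n\ne\varnothing)\longrightarrow0.$$

*Moreover, (F) holds whenever $\mathbb E\big[B\int_0^th\big]<\infty$. In that case the error in (iv) is $O(q^n)$ for every $q>0$, uniformly in $u,f,z,s$.*

For $s=0$ we have $\eta(u)=\mathbb E_u z^{S(u)}$, and $\phi$ is the map of [1]. So Theorem 1 contains [1, Theorem 4.1], with the same numbering of parts. (The hypothesis there gives $\int_0^th<\infty$ unless $B=0$ almost surely, in which case $h$ may be replaced by $0$.)

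The next result is [1, Theorem 3.1]. As there, $B$ need not have a finite mean.

**Theorem 2.** *Assume (F), and let $h(u)=e^{-ru}$ and $\mathbb P(J>u)=e^{-\mu u}$. The problem*
$$\sigma'(u)+r\sigma(u)+\big(1+(z-1)e^{-\mu u}\big)\beta(\sigma(u))-1=0,\qquad\sigma(0)=s,\tag{1}$$
*has exactly one $C^1$ solution on $[0,t]$ with $\operatorname{Re}\sigma\ge0$, and*
$$\mathbb E\big[z^{N(t)}e^{-s\Lambda(t)}\big]=\exp\Big(-\lambda\sigma(t)-\lambda r\int_0^t\sigma(u)\,du\Big).\tag{2}$$

## 3. Proof of Theorem 1

**The identity.** Let $\Pi$ be a Poisson process on $[0,t]$ whose intensity measure $\nu$ has finite mass $|\nu|$. For $f\in D$, summing over the number of points gives
$$\mathbb E\prod_{v\in\Pi}f(v)=\sum_{k\ge0}\frac{e^{-|\nu|}}{k!}\Big(\int f\,d\nu\Big)^k=\exp\Big(-\int(1-f)\,d\nu\Big).\tag{3}$$
Apply (3) to the children of a customer $x$ of age $u$, and then average over $(B_x,J_x)$:
$$\mathbb E_u\Big[w_x\prod_{y\text{ child of }x}f(u_y)\Big]=\phi f(u).\tag{4}$$
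In particular $|\phi f|\le1$, so $\phi$ maps $D$ into $D$. Define
$$M_n(f)=\prod_{x\in G_0\cup\dots\cup G_{n-1}}w_x\ \prod_{x\in G_n}f(u_x).$$
Given the earlier generations and the ages in $G_n$, the members of $G_n$ receive their marks and children independently. By (4), the conditional expectation of $M_{n+1}(f)$ is therefore $M_n(\phi f)$. Hence $M_n(f)$ and $M_0(\phi^nf)$ have the same mean. For our two choices of $G_0$, using (3) for the second, this reads
$$\boxed{\ \mathbb E_uM_n(f)=\phi^nf(u),\qquad \mathbb E\,M_n(f)=\exp\Big(-\lambda\int_0^t\big(1-\phi^nf(u)\big)\,du\Big).\ }\tag{5}$$

**The four assertions.** Both $M_n(f)$ and $W$ have modulus at most 1. If $G_n$ is empty, then $M_n(f)=W$, whatever $f$ is. By (F), almost surely $G_n$ is empty for all large $n$.

*(iv)* By (5), $|\phi^nf(u)-\eta(u)|\le\mathbb E_u|M_n(f)-W|\le2\,\mathbb P_u(G_n\neq\varnothing)\to0$. In particular $\eta\in D$.

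*(ii)* Let $n\to\infty$ in $\phi^{n+1}f=\phi(\phi^nf)$. Dominated convergence gives $\eta=\phi\eta$. Any fixed point $f$ satisfies $f=\phi^nf\to\eta$, so it equals $\eta$.

*(i)* Let $n\to\infty$ in the second formula of (5), and note that $W=z^{N(t)}e^{-s(\Lambda(t)-\lambda)}$ under $\mathbb P$.

*(iii)* For $s=0$ and $f\in\mathscr G$, each factor of $M_n(f)$ is a power series in $z$ with nonnegative coefficients summing to at most 1. Finite products and expectations preserve this property, so $\phi^nf\in\mathscr G$ by (5). Also $\eta(u)=\mathbb E_uz^{S(u)}$ belongs to $\mathscr G$.

**Finiteness.** Suppose $\mathbb E[B\int_0^th]<\infty$, and let $0<q<1$. By dominated convergence there is $\gamma\ge0$ with $\mathbb E\big[B\int_0^te^{-\gamma v}h(v)\,dv\big]\le q$. For a parent of age $u$, the sum of $e^{\gamma u_y}$ over its children $y$ has mean
$$\mathbb E\Big[B\int_0^uh(u-v)e^{\gamma v}\,dv\Big]\le qe^{\gamma u}.$$
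Since ages are nonnegative,
$$\mathbb P_u(G_n\ne\varnothing)\le\mathbb E_u\sum_{x\in G_n}e^{\gamma u_x}\le e^{\gamma t}q^n.$$
This gives (F) and the stated rate. ∎

## 4. Proof of Theorem 2

For $f\in D$ put
$$\sigma_f(u)=se^{-ru}+\int_0^ue^{-r(u-v)}(1-f(v))\,dv.$$
Then $\sigma_f$ is continuous, $\operatorname{Re}\sigma_f\ge0$, and $\phi f=a\,\beta(\sigma_f)$.

Take $\sigma=\sigma_\eta$. By Theorem 1(ii), $\eta=a\,\beta(\sigma)$, which is continuous. So $\sigma$ is $C^1$, with $\sigma(0)=s$ and
$$\sigma'+r\sigma=1-\eta=1-a\,\beta(\sigma).$$
This is (1). Integrating gives $s+\int_0^t(1-\eta)=\sigma(t)+r\int_0^t\sigma$, which turns Theorem 1(i) into (2).

Now let $\tau$ be any solution of (1) with $\operatorname{Re}\tau\ge0$, and put $f=a\,\beta(\tau)\in D$. Then $\tau'+r\tau=1-f$ and $\tau(0)=s$, so $\tau=\sigma_f$. Hence $f=\phi f$, so $f=\eta$ and $\tau=\sigma$. ∎

This completes the proofs of both theorems of [1].

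## 5. Removing the moment hypothesis

We now drop (F), keeping only $\int_0^th<\infty$ and $B<\infty$. When the population is infinite, define both $W$ and $z^{N(t)}e^{-s\Lambda(t)}$ to be $0$. As before, $\eta(u)=\mathbb E_uW$.

**Theorem 3.**

*(a) Parts (i) and (iii) of Theorem 1 and the equation $\eta=\phi\eta$ always hold. In the Markovian case, $\sigma_\eta$ always satisfies (1) and (2).*

*(b) Suppose $|z|<1$ and $\mathbb P(J>0)>0$. Then $\eta$ is the unique fixed point in $D$, and $\phi^nf\to\eta$ geometrically fast, uniformly in $u\in[0,t]$ and $f\in D$. In the Markovian case the solution of (1) is unique. An infinite population almost surely has infinitely many customers present, so the convention above is just $z^\infty=0$.*

*(c) If $J=0$ almost surely and $s=0$, the fixed point is unique if and only if (F) holds.*

*Proof.* (a) With our convention, $M_n(0)=W\mathbf 1\{G_n=\varnothing\}\to W$ whether or not the population is finite. By (5), $\phi^n0\to\eta$. The proofs of (i) and of $\eta=\phi\eta$ now apply with $f=0$. The proof of (iii) is unchanged, except that $\eta$ may be defective. The derivation of (1) and (2) used only (i) and $\eta=\phi\eta$.

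(b) Let $S_n$ be the number of customers present in generations $0,\dots,n-1$, and put
$$\varepsilon_n(u)=\mathbb E_u\big[|z|^{S_n}\mathbf 1\{G_n\ne\varnothing\}\big].$$
The variables $M_n(f)$ and $W$ have modulus at most $|z|^{S_n}$, and they agree when $G_n=\varnothing$. Hence
$$|\phi^nf(u)-\eta(u)|\le2\varepsilon_n(u).$$

Choose $\delta\in(0,t]$ with $\mathbb P(J>\delta)>0$. If $B\int_0^\delta h=0$ almost surely, every child is at least $\delta$ younger than its parent. Then $\varepsilon_n=0$ for $n>t/\delta$.

Otherwise, choose $\delta'\in(0,\delta)$ with $p:=1-\beta\big(\int_{\delta'}^\delta h\big)>0$, and put $m=\lceil t/\delta'\rceil$. A customer older than $\delta$ has, with probability at least $p$, a child at least $\delta'$ younger. Follow such children from the ancestor. With probability at least $p^m$, we reach a customer of age at most $\delta$ within $m$ steps. That customer is present with conditional probability at least $\mathbb P(J>\delta)$. So, with $k=m+1$,
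$$\mathbb E_u|z|^{S_k}\le\kappa:=1-(1-|z|)\,p^m\,\mathbb P(J>\delta)<1\qquad\text{for all }u\in[0,t].$$
Condition on the generations before $G_n$ and the ages in $G_n$. If $G_n$ is nonempty, apply this bound to the cluster of one of its members. This gives $\varepsilon_{n+k}\le\kappa\,\varepsilon_n$, so $\varepsilon_n\le\kappa^{\lfloor n/k\rfloor}$.

In both cases the stated convergence follows, and uniqueness follows as in Sections 3 and 4. Finally, taking $z=1/2$,
$$\mathbb E_u\big[2^{-S(u)}\mathbf 1\{\text{the cluster is infinite}\}\big]\le\varepsilon_n(u)\to0.$$
Thus $S(u)=\infty$ almost surely on an infinite cluster. The same holds for the queue, which is a finite union of clusters.

(c) All weights equal 1. So the constant function $1$ and $\eta(u)=\mathbb P_u(\text{the cluster is finite})$ are both fixed points, and uniqueness forces (F). The converse is Theorem 1(ii). ∎

Part (c) is a case of the known explosion criterion [15, Lemma 2.1]. It explains the condition on $J$ in (b).

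## 6. Two remarks

**Remark 1 (the bounds of [1, Proposition 4.2]).** Assume (F) and take $s=0$. Then $M_n(1)=z^{S_n}$ and $M_n(0)=z^{S(u)}\mathbf 1\{G_n=\varnothing\}$. By (5), the distribution functions encoded by $\phi^n0$ and $\phi^n1$ are the outer terms of
$$\mathbb P_u\big(S(u)\le k,\ G_n=\varnothing\big)\le\mathbb P_u\big(S(u)\le k\big)\le\mathbb P_u(S_n\le k).$$
The left side increases with $n$ and the right side decreases, which is that proposition. Also, for $z=1$ and $f=0$ the error in Theorem 1(iv) is exactly $\mathbb P_u(G_n\ne\varnothing)$. The uniform bound there is therefore sharp up to the factor 2.

**Remark 2 (unbounded kernels).** The proof of Theorem 4.1 in the arXiv version of [1] asserts that $|\phi^nf(u)-\phi^ng(u)|\le(Cu)^n/n!$. This can fail under the hypothesis of that theorem. Take $B=1$, $s=0$, $z=1/2$, and $h(v)=1/(2\sqrt v)$ on $(0,1]$, with $h=0$ elsewhere. For $f=1$, $g=0$ and $u\le1$,
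$$\phi f(u)-\phi g(u)=a(u)\big(1-e^{-\sqrt u}\big)\ge\tfrac12\big(1-e^{-\sqrt u}\big),$$
which is not $O(u)$ as $u\downarrow0$. The theorem itself is true for such kernels, and the proof in Section 3 covers them without change.
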